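\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\hyplin}{\mathcal{L}}
\newcommand{\Func}{\mathcal{F}}

\begin{document}

\title[Rooks and extended Linial arrangements]{Rooks and extended Linial arrangements by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tewari showed that the characteristic polynomial of an extended Linial arrangement is, up to sign and a change of variable, the factorial polynomial of a skew Ferrers board. He used this to count the regions and the bounded regions by rook placements and by local search trees. We give a short proof of these results, in full generality and without generating functions. The arrangement and the board satisfy one and the same recurrence, and in each case this follows from a double count. On the board, one simply adds a row at the top or at the bottom.
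\end{abstract}

\maketitle

\section{Introduction}

While studying Gessel's ascent-descent polynomials for labeled trees, Tewari \cite{Tewari} found a connection between extended Linial arrangements, rook placements, and local search trees. The purpose of this note is to prove his two main theorems by elementary counting.

To state them, fix integers $n\geq 2$ and $a\geq 1$, and write $[n]=\{1,\ldots,n\}$. Following the terminology of \cite{Tewari}, the \emph{extended Linial arrangement} $\hyplin_{n-1,a}$ consists of the hyperplanes
\[
x_i-x_j=c,\qquad 1\leq i<j\leq n,\quad c\in\{2-a,\ldots,a\},
\]
in the space $V_{n-1}=\{x\in\mathbb{R}^n : x_1+\cdots+x_n=0\}$. For $t\geq 0$, the \emph{Linial board} $L_{t,n}$ is the skew Ferrers board $(2n-3+t,\ldots,n-1+t)/(n-1,\ldots,1)$. It has $n-1$ rows, and row $i$ from the bottom occupies columns $i+1,\ldots,i+n-2+t$.

In a \emph{$k$-ary tree} on $[n]$, each node has $k$ ordered positions for children, any of which may be empty. A child in the first position is a \emph{left child}, and one in the last position is a \emph{right child}. The tree is a \emph{local search tree} if left children are smaller than their parents and right children are larger.

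\begin{theorem}[Tewari]\label{thm: regions}
The number of regions (respectively, bounded regions) of $\hyplin_{n-1,a}$ is equal to each of the following.
\begin{enumerate}
\item The number of $(a+1)$-ary local search trees on $[n]$ (respectively, of those in which $1$ has no right child and $n$ has no left child).
\item The number of ways to place $n-1$ nonattacking rooks on $L_{t,n}$, where $t=(a-1)n+2$ (respectively, $t=(a-1)n$).
\item The number of $(x_1,\ldots,x_{n-1})\in[m]^{n-1}$ for which the sums $x_i+i$ are distinct, where $m=an$ (respectively, $m=an-2$).
\end{enumerate}
\end{theorem}

When $a=1$ we have the classical Linial arrangement, and the extra condition in (1) says that $1$ and $n$ are leaves. Behind Theorem \ref{thm: regions} lies an identity between the characteristic polynomial $\chi$ of the arrangement and the factorial polynomial $R$ of a board.

\begin{theorem}[Tewari]\label{thm: polynomial}
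We have
\[
(-1)^{n-1}\chi_{\hyplin_{n-1,a}}(q)=R\bigl(1+(a-1)n-q,\;L_{0,n}\bigr).
\]
\end{theorem}

The proof in \cite{Tewari} reaches the rook numbers by way of trees. Placements are turned into trees by a bijection, and Drake's inversion formula \cite{Drake} is specialized to give a functional equation for the trees. That equation is recognized as one solved by Postnikov and Stanley \cite{PS}. The resulting numbers are then interpolated and compared with the formula for $\chi$ in \cite{PS}.

Parts of the picture have other proofs. The formula for $\chi$ is also due to Athanasiadis \cite{Ath96,Ath99}, whose shorter derivation combines the finite field method with a coefficient extraction and a lemma on roots of unity. Local binary search trees were counted by Postnikov \cite{Postnikov} through alternating trees, and they were matched bijectively with Linial regions by Bernardi \cite{Bernardi}. Fl\'orez and Forge \cite{FF} count the bounded regions by a different family of trees. We do not know of an earlier direct evaluation of the rook numbers in Theorem \ref{thm: regions}.

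Our observation is that the board and the arrangement are both governed by the recurrence
\begin{equation}\label{eqn: rec}
2P_n(q)=q\,P_{n-1}(q)+(q-n)\,P_{n-1}(q-1),\qquad P_1=1,
\end{equation}
and that in each case one paragraph of counting shows this (Lemmas \ref{lem: necklace count} and \ref{lem: rook count}). These two counts are our contribution. They replace all of the generating function arguments above, and they remove trees from the proof of Theorem \ref{thm: polynomial}. The only results we quote are Zaslavsky's theorem and the finite field method. We also borrow two constructions, which we prove in full: Athanasiadis's encoding of points modulo $q$ (Lemma \ref{lem: encoding}), and Tewari's version of the E\u{g}ecio\u{g}lu--Remmel bijection (Lemma \ref{lem: trees}). The latter is needed only for part (1) of Theorem \ref{thm: regions}.

Section \ref{sec: arrangements} treats the arrangement. Section \ref{sec: rooks} treats the board and proves Theorem \ref{thm: polynomial}. Section \ref{sec: trees} brings in the trees and proves Theorem \ref{thm: regions}, and Section \ref{sec: final} contains some closing comments.

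\section{Hyperplane arrangements}\label{sec: arrangements}

For an arrangement $\mathcal{A}$ in $\mathbb{R}^d$, let $\chi_{\mathcal{A}}(q)=\sum_z\mu(\hat{0},z)q^{\dim z}$. Here $z$ runs over the nonempty intersections of hyperplanes of $\mathcal{A}$, ordered by reverse inclusion, with $\hat 0=\mathbb{R}^d$. We use two standard facts.

\begin{theorem}[Zaslavsky \cite{Zaslavsky}]\label{thm: Zaslavsky}
If the normals to the hyperplanes of $\mathcal{A}$ span $\mathbb{R}^d$, then $\mathcal{A}$ has $(-1)^d\chi_{\mathcal{A}}(-1)$ regions, of which $(-1)^d\chi_{\mathcal{A}}(1)$ are bounded.
\end{theorem}

\begin{theorem}[Finite field method {\cite[Theorem 2.2]{Ath96}}]\label{thm: finite field}
Suppose that $\mathcal{A}$ is given by equations with integer coefficients. For every sufficiently large prime $q$, exactly $\chi_{\mathcal{A}}(q)$ points of $\mathbb{F}_q^d$ satisfy none of these equations.
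\end{theorem}

We first record the solution of \eqref{eqn: rec}.

\begin{lemma}\label{lem: solution}
The polynomials $P_n(q)=2^{-n}\sum_{j=0}^n\binom{n}{j}(q-j)^{n-1}$ satisfy \eqref{eqn: rec}, and $P_n(n-q)=(-1)^{n-1}P_n(q)$.
\end{lemma}

\begin{proof}
For the recurrence, multiply the identity
\[
q\binom{n-1}{j}+(q-n)\binom{n-1}{j-1}=(q-j)\binom{n}{j}
\]
by $2^{1-n}(q-j)^{n-2}$ and sum over $j$. For the symmetry, replace $j$ by $n-j$.
\end{proof}

A cyclic order on $[n]$ has $n$ \emph{steps} $u\to v$, one from each element to its successor. A step is an \emph{ascent} if $u<v$ and a \emph{descent} otherwise. In particular, the single step for $n=1$ is a descent. A \emph{necklace} of type $(n,s)$ is a cyclic order on $[n]$ together with a nonnegative integer \emph{length} for each step, such that the lengths add up to $s$ and every descent has length at least $2$. Let $W_n(s)$ be the number of these necklaces.

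The next lemma is a form of the encoding in \cite[Section 3]{Ath99}.

\begin{lemma}\label{lem: encoding}
For large primes $q$, we have $\chi_{\hyplin_{n-1,a}}(q)=W_n(q-(a-1)n)$.
\end{lemma}

\begin{proof}
Projecting along $(1,\ldots,1)$, we may replace $V_{n-1}$ by the space $x_1=0$. Given $x\in\{0,\ldots,q-1\}^n$ with $x_1=0$, put each $i$ at position $x_i$ on a circle of circumference $q$, listing the indices at a common position in increasing order. Reading once around the circle gives a bijection from these vectors to the cyclic orders on $[n]$ with nonnegative integer step lengths that add up to $q$ and are positive on descents.

Let $i<j$. The arc from $j$ to $i$ contains a descent, so its length $D$ lies in $[q]$, and $D\equiv x_i-x_j \pmod q$. Hence $x_i-x_j$ avoids the residues $2-a,\ldots,a$ exactly when $a+1\leq D\leq q-a+1$. Equivalently, the arc from $j$ to $i$ has length at least $a+1$, and the arc from $i$ to $j$ has length at least $a-1$.

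This holds for all $i<j$ if and only if every descent has length at least $a+1$ and every ascent has length at least $a-1$. Indeed, each step is itself an arc; conversely, the first arc always contains a descent and the second an ascent. Now subtract $a-1$ from every step length and apply Theorem \ref{thm: finite field}.
\end{proof}

Here is the first of our two counts.

\begin{lemma}\label{lem: necklace count}
For $s>n\geq 1$, we have $W_n(s)=P_n(s)$.
\end{lemma}

\begin{proof}
This is clear for $n=1$, so it suffices to verify \eqref{eqn: rec} for $n\geq 2$. The step into $n$ is an ascent and the step out of $n$ is a descent. Deleting $n$ merges them into a step of length at least $2$, and so leaves a necklace. Conversely, $n$ can be inserted into a step of length $g$ in $g-1$ ways if $g\geq 1$, and in no way if $g=0$. Writing $2(g-1)=g+(g-2)$, we get
\[
2W_n(s)=s\,W_{n-1}(s)+\sum (g-2),
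\]
where the sum is over necklaces of type $(n-1,s)$ with a marked step of length $g\geq 1$.

Descents of length $2$ contribute zero, so we discard them. The remaining marked steps are exactly those that can be shortened by $1$. Shortening gives each necklace of type $(n-1,s-1)$ with a marked step exactly once, and the summand $g-2$ becomes the new length minus $1$. Over the $n-1$ steps of one such necklace, these summands total $(s-1)-(n-1)$. The sum is therefore $(s-n)W_{n-1}(s-1)$.
\end{proof}

Polynomials that agree at all large primes are equal, so the last two lemmas give the formula of Athanasiadis and Postnikov--Stanley:
\begin{equation}\label{eqn: chi}
\chi_{\hyplin_{n-1,a}}(q)=P_n(q-(a-1)n).
\end{equation}

\section{Rook placements}\label{sec: rooks}

Let $r_k(B)$ count the placements of $k$ rooks on a board $B$ with no two in a common row or column. If $B$ has $n-1$ rows, possibly empty, its \emph{factorial polynomial} \cite{GJW} is
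\[
R(t,B)=\sum_{k=0}^{n-1}r_k(B)\,(t)_{n-1-k},\qquad\text{where } (t)_j=t(t-1)\cdots(t-j+1).
\]

For $n\geq 1$ and $m\geq 0$, let $\Func_n(m)$ be the set of injections $f\colon[n-1]\to\mathbb{Z}$ with $i<f(i)\leq i+m$ for all $i$, and let $F_n(m)=|\Func_n(m)|$. We view $f$ as a placement with one rook in each row of the board whose row $i$ occupies columns $i+1,\ldots,i+m$. When $m=n-2+t$, this board is $L_{t,n}$.

A column $c$ with $n\leq c\leq m+1$ meets every row. Deleting it, and shifting the later columns to the left, shortens each row by one. Thus, for $m\geq 1$,
\begin{equation}\label{eqn: delete}
|\{f\in\Func_n(m) : \text{column $c$ is empty}\}|=F_n(m-1)\qquad (n\leq c\leq m+1).
\end{equation}

We come to the second count, which is the main point of this note.

\begin{lemma}\label{lem: rook count}
For $n\geq 1$ and $m\geq n-1$, we have $F_n(m)=P_n(m+1)$.
\end{lemma}

\begin{proof}
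Since $F_1(m)=1$, it suffices to show for $n\geq 2$ that
\[
2F_n(m)=(m+1)F_{n-1}(m)+(m+1-n)F_{n-1}(m-1).
\]
Start with $f\in\Func_{n-1}(m)$, which has rooks in rows $1,\ldots,n-2$. Add one more nonattacking rook, either in a new bottom row $0$ with columns $1,\ldots,m$, or in a new top row $n-1$ with columns $n,\ldots,m+n-1$. Each of the two enlarged boards is a translate of the board for $\Func_n(m)$, so there are $2F_n(m)$ outcomes in all.

Now count the outcomes by the column of the new rook. Together the two new rows cover the columns $1,\ldots,m+n-1$, and every $f$ leaves exactly $m+1$ of these empty. This gives the first term. The $m+1-n$ columns $n,\ldots,m$ meet both new rows, so they must be counted a second time whenever they are empty. By \eqref{eqn: delete}, each of them is empty for $F_{n-1}(m-1)$ choices of $f$. This gives the second term.
\end{proof}

\begin{example}
For $n=m=4$, the old board is shown in black and the two possible new rows in white.
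\[
\begin{array}{c|ccccccc}
3& & & &\square&\square&\square&\square\\
2& & &\blacksquare&\blacksquare&\blacksquare&\blacksquare& \\
1& &\blacksquare&\blacksquare&\blacksquare&\blacksquare& & \\
0&\square&\square&\square&\square& & & \\ \hline
 &1&2&3&4&5&6&7
\end{array}
\]
Each of the $F_3(4)=13$ placements on the black board leaves five columns empty, and $F_3(3)=7$ of them leave column $4$ empty. Hence $2F_4(4)=5\cdot 13+7=72$, in agreement with the $36$ regions of $\hyplin_{3,1}$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm: polynomial}]
The $t$ columns $n,\ldots,n-1+t$ of $L_{t,n}$ meet every row, and deleting them leaves $L_{0,n}$. As in \cite{GJW}, we sort placements by the number $k$ of rooks outside these columns. The other rooks can be placed in $(t)_{n-1-k}$ ways, so
\begin{equation}\label{eqn: factorial}
F_n(n-2+t)=r_{n-1}(L_{t,n})=R(t,L_{0,n})\qquad\text{for all integers } t\geq 0.
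\end{equation}
By Lemma \ref{lem: rook count}, $R(t,L_{0,n})=P_n(t+n-1)$ for all integers $t\geq 1$, and hence as polynomials. Using \eqref{eqn: chi} and the symmetry in Lemma \ref{lem: solution}, we obtain
\[
(-1)^{n-1}\chi_{\hyplin_{n-1,a}}(q)=P_n(an-q)=R\bigl(1+(a-1)n-q,\;L_{0,n}\bigr).\qedhere
\]
\end{proof}

\section{Trees}\label{sec: trees}

Let $k=a+1$. A \emph{slot} is a pair $(p,c)\in[n]\times[k]$, standing for the $c$-th child position of the node $p$. In a $k$-ary tree on $[n]$, the nodes other than the root occupy distinct slots. Call $(p,c)$ \emph{admissible} for $v$ if
\[
c=1\implies p>v\qquad\text{and}\qquad c=k\implies p\leq v.
\]
No node is its own parent, so the local search trees are those in which every nonroot node occupies a slot admissible for it.

Identify the slot $(p,c)$ with the column $(c-1)n+p$. For $i\in[n-1]$, the slots admissible for $i$ are then exactly the columns $i+1,\ldots,i+an$. Therefore $\Func_n(an)$ is the set of injections that assign an admissible slot to each $i\in[n-1]$.

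The following bijection is the one in \cite{Tewari}, where it is adapted from \cite{ER}.

\begin{lemma}\label{lem: trees}
There is a bijection from the $k$-ary local search trees on $[n]$ to $\Func_n(an)$ that preserves the set of occupied slots.
\end{lemma}

\begin{proof}
Given any $k$-ary tree on $[n]$, let $v_1<\cdots<v_r=n$ be the left-to-right maxima along the path from the root $v_1$ to $n$. For each $j<r$, pass the slot of $v_{j+1}$ to $v_j$, and let all nodes other than $v_1,\ldots,v_r$ keep their slots. The result is an injection $f$ from $[n-1]$ to the slots, with the same slots occupied. Draw an arrow $v\to p$ whenever $f(v)=(p,c)$. The part of the path from $v_j$ to the parent of $v_{j+1}$ has become a cycle with maximum $v_j$. There are no other cycles, because every node leads to the old path.

Conversely, let $f$ be any injection from $[n-1]$ to the slots. Following arrows, every node reaches $n$ or a cycle. Let $v_1<\cdots<v_{r-1}$ be the maxima of the cycles, put $v_r=n$, and pass the slot of $v_j$ to $v_{j+1}$ for each $j<r$. This opens the cycles and joins them into one path from $n$ to $v_1$. We obtain a tree rooted at $v_1$ in which the path from the root to $n$ has left-to-right maxima $v_1,\ldots,v_r$. The two constructions are thus mutually inverse.

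Finally, a slot $(p,c)$ passed between $v_j$ and $v_{j+1}$ has $p\leq v_j<v_{j+1}$. For either of these two nodes, it is admissible exactly when $c\neq 1$. So local search trees correspond to the elements of $\Func_n(an)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: regions}]
The normals $e_i-e_j$ span $V_{n-1}$. By Theorems \ref{thm: Zaslavsky} and \ref{thm: polynomial}, the numbers of regions and of bounded regions are $R((a-1)n+2,L_{0,n})$ and $R((a-1)n,L_{0,n})$. By \eqref{eqn: factorial}, these are the rook numbers in (2), and they equal $F_n(an)$ and $F_n(an-2)$. The substitution $x_i=f(i)-i$ gives (3).

By Lemma \ref{lem: trees}, there are $F_n(an)$ local search trees. Those in which $1$ has no right child and $n$ has no left child leave the slots $(1,k)$ and $(n,1)$ empty, so they correspond to the placements that avoid columns $an+1$ and $n$. Deleting these two columns in that order, as in \eqref{eqn: delete}, shows that there are $F_n(an-2)$ of them. This proves (1).
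\end{proof}

\section{Final remarks}\label{sec: final}

\begin{enumerate}
\item Tewari also expands the characteristic polynomial over the lattice $\Pi_{n-1}$ of set partitions of $[n-1]$, and this is now immediate. For $m\geq n-2$, the rows indexed by a nonempty set $A\subseteq[n-1]$ have $m-\max A+\min A$ columns in common. M\"obius inversion on the partition of the rows according to the columns of their rooks gives
\[
P_n(m+1)=F_n(m)=\sum_{\sigma\in\Pi_{n-1}}\mu(\hat{0},\sigma)\prod_{A\in\sigma}(m-\max A+\min A).
\]
The outer expressions are polynomials in $m$, and at $m=an-q-1$ they equal $(-1)^{n-1}\chi_{\hyplin_{n-1,a}}(q)$.

\item Like the original proof, ours passes through Zaslavsky's theorem, so it gives no bijection between bounded regions and the trees of Theorem \ref{thm: regions}. It is natural to ask whether the two ways of adding a row in Lemma \ref{lem: rook count} have a counterpart for the regions themselves.
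\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ath96}
C.~A. Athanasiadis, \emph{Characteristic polynomials of subspace arrangements and finite fields}, Adv. Math. \textbf{122} (1996), 193--233.

\bibitem{Ath99}
C.~A. Athanasiadis, \emph{Extended Linial hyperplane arrangements for root systems and a conjecture of Postnikov and Stanley}, J. Algebraic Combin. \textbf{10} (1999), 207--225.

\bibitem{Bernardi}
O.~Bernardi, \emph{Deformations of the braid arrangement and trees}, Adv. Math. \textbf{335} (2018), 466--518.

\bibitem{Drake}
B.~Drake, \emph{An inversion theorem for labeled trees and some limits of areas under lattice paths}, Ph.D. thesis, Brandeis University, 2008.

\bibitem{ER}
\"O.~E\u{g}ecio\u{g}lu and J.~B. Remmel, \emph{Bijections for Cayley trees, spanning trees, and their $q$-analogues}, J. Combin. Theory Ser. A \textbf{42} (1986), 15--30.

\bibitem{FF}
R.~Fl\'orez and D.~Forge, \emph{Activity from matroids to rooted trees and beyond}, arXiv:2209.03446.

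\bibitem{GJW}
J.~R. Goldman, J.~T. Joichi, and D.~E. White, \emph{Rook theory. I. Rook equivalence of Ferrers boards}, Proc. Amer. Math. Soc. \textbf{52} (1975), 485--492.

\bibitem{Postnikov}
A.~Postnikov, \emph{Intransitive trees}, J. Combin. Theory Ser. A \textbf{79} (1997), 360--366.

\bibitem{PS}
A.~Postnikov and R.~P. Stanley, \emph{Deformations of Coxeter hyperplane arrangements}, J. Combin. Theory Ser. A \textbf{91} (2000), 544--597.

\bibitem{Tewari}
V.~Tewari, \emph{Gessel polynomials, rooks, and extended Linial arrangements}, J. Combin. Theory Ser. A \textbf{163} (2019), 98--117; arXiv:1604.06894.

\bibitem{Zaslavsky}
T.~Zaslavsky, \emph{Facing up to arrangements: face-count formulas for partitions of space by hyperplanes}, Mem. Amer. Math. Soc. \textbf{1} (1975), no.~154.

\end{thebibliography}

\end{document}
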